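# A short proof of the Hibi–Navarra theorems on join-meet ideals of modular lattices with one diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hibi and Navarra determined the minimal primes of the join-meet ideal of a finite modular lattice with exactly one diamond, and decided when this ideal is radical and when it is unmixed. We give a short elementary proof of all three results, over any field. A single exchange lemma for monomials serves for both the minimal primes and the radicality criterion. The proof also shows that the ideal is radical exactly when the family $\mathcal N(L)$ of components avoiding the diamond is empty.

## 1. Introduction

Let $K$ be a field, $L$ a finite lattice and $S=K[x_z:z\in L]$. The *join-meet ideal* $I_L\subseteq S$ is generated by the binomials $x_yx_z-x_{y\wedge z}x_{y\vee z}$. A *diamond* is an interval of length two with at least three atoms.

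Throughout, $L$ is modular with exactly one diamond $[p,q]$, and *atom* means atom of $[p,q]$. We put $n=|L|$ and $r=\operatorname{rank}L$, the largest length of a chain. The *fibre* of an atom $c$ is $F_c=\{z:(z\vee p)\wedge q=c\}$.

A nonempty set $W\subseteq L$ is *closed* if, for all $y,z\in L$,
$$y,z\in W\iff y\wedge z,\ y\vee z\in W .$$
Intervals are closed, and closed sets are sublattices. For closed $W$ put
$$P_W=(x_z:z\notin W)+\Big(I_W:\big(\textstyle\prod_{z\in W}x_z\big)^\infty\Big)S .$$
Among the maximal closed distributive sets, let $\mathcal D(L)$ consist of those containing an atom. Let $\mathcal N(L)$ consist of those that are disjoint from $[p,q]$ and have rank $r-1$.

**Theorem A** [HN]. *The minimal primes of $I_L$ are $P_L$ and the $P_W$ with $W\in\mathcal D(L)\cup\mathcal N(L)$, and distinct sets give distinct primes. We have $\operatorname{ht}P_L=\operatorname{ht}P_W=n-r$ for $W\in\mathcal N(L)$, and $\operatorname{ht}P_D=n-1-\operatorname{rank}D\ge n-r$ for $D\in\mathcal D(L)$. In particular $\operatorname{ht}I_L=n-r$.*

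**Theorem B** [HN]. *$I_L$ is radical if and only if every atom has a complement in its fibre.*

**Corollary C** [HN]. *The following are equivalent: (a) $I_L$ is unmixed; (b) all its minimal primes have the same height; (c) $\operatorname{rank}D=r-1$ for all $D\in\mathcal D(L)$. If they hold, $I_L$ is radical.*

### Previous work

Hibi [H] treated distributive lattices. Ene and Hibi [EH] introduced the complements of closed sets to describe the minimal primes of radical join-meet ideals, and gave radical and non-radical examples with one diamond. The three results above are due to Hibi and Navarra [HN]. Theirs is the only proof I know of; the sequel [HN2] quotes the results from it.

That proof takes about forty numbered statements. It uses projectivity classes, congruence lattices and a theorem of Herrmann to find the structure of $L$. It then compares the primes $P_W$ by constructing supporting weights and computing ranks, separately for each way in which $W$ can meet the diamond. Radicality needs a further analysis of monomials.

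### What is new

1. The structure of $L$ is derived directly, using its join-prime elements. Projectivity classes, congruence lattices and Herrmann's theorem are not needed.
2. The case analysis of [HN, §5], and the toric and polyhedral preparation for it in [HN, §3], are replaced by one localization (Lemma 5) and one exchange lemma (Lemma 6).
3. The same exchange lemma and one cubic identity (Lemma 8) replace the three rewriting lemmas [HN, 7.7–7.9] in the proof of radicality.
4. Non-radicality is certified by a substitution in dual numbers instead of an enumeration of moves.

We also obtain the following statement, which is not in [HN]. Bridges and their walls are defined in Section 2.

**Proposition D.** *Sending a bridge to its wall is a bijection from the set of bridges onto $\mathcal N(L)$. The ideal $I_L$ is radical if and only if $\mathcal N(L)=\emptyset$.*

Several ideas are kept from [HN]:

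- the coordinates $\rho,\beta,\delta$ and the rank bound in Lemma 2(c);
- Lemma 4(c) and the closed set in Lemma 7;
- the reduction of radicality to the Claim in Section 5;
- the pair $i,j$ and the test elements of Section 6. The nilpotent used there goes back to [EH, Example 3.1].

All of these are proved here, and no result of [HN] is assumed. Walls are modelled on the facets of Stanley's order polytope [St].

### Standard facts used

- **(F1)** In a finite modular lattice, all maximal chains have the same length, and $[y\wedge z,z]\cong[y,y\vee z]$ [G].
- **(F2)** A finite modular lattice without a diamond is distributive [EH, Lemma 1.2], [HHO, Lemma 6.22].
- **(F3)** The elements of a finite distributive lattice are separated by homomorphisms to $\{0<1\}$ [G]. In particular, for fixed $z$, an element $y$ is determined by $y\wedge z$ and $y\vee z$.
- **(F4)** If $W$ is a finite distributive lattice, then $K[x_z:z\in W]/I_W$ is a domain of dimension $\operatorname{rank}W+1$. The monomials $x_{z_1}\cdots x_{z_N}$ with $z_1\le\dots\le z_N$ form a basis of it [H].
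- **(F5)** The kernel of a monomial map is spanned by differences of monomials with equal images. The dimension of the image is the rank of the exponent vectors [HHO, Chapter 3].

We write $\chi(\cdot)\in\{0,1\}$ for the truth value of a statement. A *valuation* on a lattice is an integer-valued function $g$ with $g(y)+g(z)=g(y\wedge z)+g(y\vee z)$. The common zero set of a family of nonnegative valuations is clearly closed or empty.

## 2. Coordinates on $L$

Put $\rho(z)=(z\vee p)\wedge q=(z\wedge q)\vee p$.

**Lemma 1.**

(a) *$\rho:L\to[p,q]$ is a lattice homomorphism, with $\rho^{-1}(p)={\downarrow}p$ and $\rho^{-1}(q)={\uparrow}q$.*

(b) *For atoms $a,b$, the sublattice $L_{ab}=\rho^{-1}\{p,a,b,q\}$ is distributive.*

*Proof.* (a) If $\rho(z)=p$, then $[z\vee p,z\vee q]\cong[p,q]$ by (F1). Since the diamond is unique, $z\le p$. The converse is clear, and $\rho^{-1}(q)={\uparrow}q$ is dual.

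By duality it remains to prove $\rho(y\vee z)=\rho(y)\vee\rho(z)$. Joining with $p$, we may assume $y,z\ge p$. The equality holds by monotonicity if the right side is $q$, and it is trivial if $y=p$ or $z=p$. Otherwise $\rho(y)=\rho(z)$ is an atom $c$. Then $y,z,q$ lie in ${\uparrow}c$, which is distributive by (F2), and the equality follows.

(b) $L_{ab}$ contains a maximal chain of $L$ through $p,a,q$. By (F1) all its maximal chains have length $r$, so its covers are covers of $L$. A diamond of $L_{ab}$ would therefore have endpoints $p,q$. But $L_{ab}$ contains at most two atoms, so (F2) applies. ∎

Thus each fibre is an interval $F_c=[m_c,M_c]$, and
$$L_c={\downarrow}p\ \cup\ F_c\ \cup\ {\uparrow}q$$
is a distributive sublattice. Every chain lies in some $L_c$. Call $z$ *lower*, *middle* or *upper*, of *level* $\lambda(z)=0$, $1$ or $2$, according as $\rho(z)$ is $p$, an atom or $q$.

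A *label* is a join-prime element of $L$: an element $e\ne\hat0$ such that $e\le y\vee z$ implies $e\le y$ or $e\le z$. Let $\Pi$ be the poset of labels. Then
$$\beta(z)=\{e\in\Pi:e\le z\}$$
defines a homomorphism from $L$ to the lattice of order ideals of $\Pi$. Put
$$X=\beta(p),\qquad Y=\Pi\setminus X,\qquad \delta(z)=\beta(z)\,\triangle\, X,\qquad E_c=\beta(M_c)\setminus\beta(m_c).$$
We call $\delta(z)$ the *defect* of $z$. It is contained in $X$ if $z$ is lower, and in $Y$ if $z$ is upper. The functions $\lambda(z)$, $\chi(e\le z)$ and $\chi(e\in\delta(z))$ are valuations.

**Lemma 2.**

(a) *$\beta=X$ on $[p,q]$, and every $z\in L$ is determined by $\rho(z)$ and $\beta(z)$.*

(b) *$\beta$ maps $F_c$ isomorphically onto the lattice of order ideals between $\beta(m_c)$ and $\beta(M_c)$. We have $\delta(z)\subseteq E_c$ for $z\in F_c$, and the sets $E_c$ are pairwise disjoint.*

(c) *A closed set is distributive if and only if it does not contain both $p$ and $q$. It then contains at most one atom and has rank at most $r-1$.*

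*Proof.* (a) A label below $q$ lies below one of any two atoms. So it lies below at least two atoms, and hence below $p$.

Any two elements $y,z$ lie, together with $p$ and $q$, in some $L_{ab}$. So $z\mapsto z\wedge p$ and $z\mapsto z\vee q$ are homomorphisms from $L$ to distributive lattices. Every nonconstant homomorphism $L\to\{0<1\}$ has the form $\chi(e\le z)$ for a label $e$. By (F3), $\beta(y)=\beta(z)$ therefore implies $y\wedge p=z\wedge p$ and $y\vee q=z\vee q$. If also $\rho(y)=\rho(z)$, then (F3) in $L_{ab}$ gives first $y\vee p=z\vee p$ and then $y=z$.

(b) Such an order ideal $T$ is the image of $m_c\vee\bigvee T\in F_c$, and injectivity follows from (a). Since $\beta(m_c)\subseteq X\subseteq\beta(M_c)$, we have $\delta(z)\subseteq E_c$. For atoms $a\ne c$ we have $M_a\wedge M_c\le p\le q\le m_a\vee m_c$. So a label below both $M_a$ and $M_c$ lies below $m_a$ or $m_c$, that is, $E_a\cap E_c=\emptyset$.

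(c) Let $W$ be closed. If $p,q\in W$, then $W$ contains all atoms and is not distributive. This happens whenever $W$ contains two atoms.

Conversely, if $W$ is not distributive, it contains elements $y_1,y_2,y_3$ of three different fibres, by Lemma 1(b). Their defects are disjoint, so the labels below at least two of them are exactly those in $X$. By (a), the lower element $(y_1\wedge y_2)\vee(y_1\wedge y_3)\vee(y_2\wedge y_3)$ of $W$ equals $p$. The dual expression equals $q$.

Finally, let $W$ contain a maximal chain $z_0<\dots<z_r$ of $L$, and let $y\in L$. Either $y\wedge z_k=y\wedge z_{k-1}$, or the meet and join of $y\wedge z_k$ with $z_{k-1}$ are $y\wedge z_{k-1}$ and $z_k$. By induction $y\wedge z_k\in W$ for all $k$. So $W=L$. ∎

A *bridge* is a cover $i\lessdot j$ of $\Pi$ with $i\in X$, $j\in Y$, and $i,j$ in the same set $E_c$. Its *wall* $W_{ij}$ is the zero set of the nonnegative valuation
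$$g_{ij}(z)=\chi(i\le z)-\chi(j\le z).$$

**Lemma 3.**

(a) *Let $y\le z$ in $F_c$. There is an element $y*z\in F_c$ with defect $(\delta(y)\cap X)\cup(\delta(z)\cap Y)$ if and only if $\beta(z)\setminus\beta(y)$ contains no bridge.*

(b) *Every atom has a complement in its fibre if and only if there are no bridges.*

(c) *Every wall is closed, distributive, disjoint from $[p,q]$, and of rank $r-1$.*

*Proof.* (a) The element exists if and only if $T=(\beta(y)\cap X)\cup(\beta(z)\cap Y)$ is an order ideal, that is, no cover $i\lessdot j$ has $i\notin T$ and $j\in T$. Since $\beta(y)\subseteq T\subseteq\beta(z)$, such a cover lies in $\beta(z)\setminus\beta(y)\subseteq E_c$. On this difference $T$ coincides with $Y$, so such covers are exactly the bridges in it.

(b) By Lemma 2(b), a complement of $c$ in $F_c$ is the same as an element $m_c*M_c$.

(c) We have $g_{ij}=1$ on $[p,q]$. Put $T=\beta(m_c)\cup\beta(j)$. Since $i\lessdot j$, the sets $T\setminus\{i,j\}$, $T\setminus\{j\}$ and $T$ are order ideals. They correspond to elements $y\lessdot y'\lessdot y''$ of $F_c$. A maximal chain of $L$ through these elements lies in $W_{ij}$, except for $y'$. Now apply Lemma 2(c). ∎

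## 3. Monomials

We write $\equiv$ for congruence modulo $I_L$. The *factors* of a monomial $x_{z_1}\cdots x_{z_N}$ are $z_1,\dots,z_N$. The monomial is *on* a set if all its factors lie in that set. It is *standard* if its factors form a chain, and we then list them in increasing order. Its *width* is the number of its middle factors. Its *degree* is defined by
$$\deg x_z=(1,\lambda(z),\mathbf 1_{\beta(z)})\in\mathbb N^2\times\mathbb N^\Pi .$$
So the degree records the number of factors, the sum of their levels, and how often each label occurs in their defects. All atom variables have the same degree.

Let $\phi$ be the monomial map $x_z\mapsto \mathbf t^{\deg x_z}$. The coordinates of the degree are valuations, so $I_L\subseteq\ker\phi$. Whether a monomial is on a given wall depends only on its degree, because the degree determines the sum of $g_{ij}$ over the factors.

*Straightening* replaces two incomparable factors by their meet and join. It lowers the width by two if they lie in the fibres of distinct atoms, and preserves the width otherwise. It increases the sum of the squared ranks of the factors, so repeated straightening ends in a standard monomial.

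**Lemma 4.** *Let $\mu=x_{z_1}\cdots x_{z_N}$ and $\mu'=x_{z'_1}\cdots x_{z'_N}$ be standard of the same degree.*

(a) *$\delta(z_k)=\delta(z'_k)$ for all $k$. If $z_k\neq z'_k$ have the same level, both are atoms.*

(b) *If the widths are equal, then $\lambda(z_k)=\lambda(z_k')$ for all $k$. If $\mu'$ has smaller width, it has more lower factors and more upper factors than $\mu$.*

(c) *Any two monomials on $L_c$ with the same degree and width are congruent.*

*Proof.* (a) For a label $e$, the indices $k$ with $e\le z_k$ form a final segment whose length is given by the degree. So the defects agree. If $z_k\ne z_k'$ have the same level, they lie in different fibres by Lemma 2(a). Their common defect is then empty by Lemma 2(b), so they are atoms.

(b) The degree determines the number of upper factors minus the number of lower factors.

(c) Straighten both monomials inside $L_c$, which preserves their widths. Since $L_c$ has only one atom, the results coincide by (a) and (b). ∎

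**Lemma 5.** *$P_L=\ker\phi=I_L:(x_px_q)^\infty$. This is a prime of height $n-r$ containing no variable.*

*Proof.* Invert $x_px_q$ in $S/I_L$. We have $x_ax_b\equiv x_px_q$ for distinct atoms, and there are at least three atoms. So all atom variables become the same unit $\xi$, and $\xi^2=x_px_q$. For a middle element $y$, choosing an atom $b\neq\rho(y)$ gives $\xi x_y=x_{b\wedge y}x_{b\vee y}$, a monomial of width zero.

Let $\mu,\mu'$ have the same degree and widths $l\ge l'$. Then $l-l'$ is even, so $\xi^l\mu$ and $\xi^l\mu'$ can be rewritten as monomials of width zero and the same degree. These are equal by Lemma 4(c). By (F5),
$$\ker\phi\subseteq I_L:(x_px_q)^\infty\subseteq P_L .$$
Also $P_L\subseteq\ker\phi$, because $\ker\phi$ is a prime containing $I_L$ and no variable.

Take a maximal chain through $p$ and $q$. Its two steps in the diamond raise the level and add no label. Every other step $y\lessdot z$ preserves $\rho$, and so adds a label. It adds only one: if it adds $e$ and $e'$, then $e\le z=y\vee e'$, so $e\le e'$, and likewise $e'\le e$. Hence $|\Pi|=r-2$ and the degrees span $\mathbb Q^r$. Now (F5) gives the height. ∎

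**Lemma 6 (exchange).** *Let $\mu\ne\mu'$ be standard monomials of the same degree, with $\mu$ on $L_c$.*

(a) *If both have width $l$, then $l\ge1$, $\mu=x_c^l\nu$ and $\mu'=x_{c'}^l\nu$ for an atom $c'$ and a monomial $\nu$.*

(b) *Suppose that $\mu'$ has smaller width and that $\mu$ is on no wall. Then $\mu\equiv x_c\nu$, where $\nu$ is a monomial on $L_c$ with the same lower and upper factors as $\mu$. Moreover, $\mu'$ is also congruent to a multiple of an atom variable.*

*Proof.* We use the notation and conclusions of Lemma 4.

(a) The monomials differ only at positions where both have atoms. There is such a position, so their middle factors lie in different fibres. Hence they differ at every middle position.

(b) Let $z'_s$ be the last lower factor of $\mu'$ and $z'_t$ its first upper factor. By Lemma 4,
$$z_s,\dots,z_t\in F_c,\qquad \delta(z_s)\subseteq X,\qquad\delta(z_t)\subseteq Y .$$
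No set $\beta(z_{k+1})\setminus\beta(z_k)$ contains a bridge, since otherwise $\mu$ would be on its wall. So we can form
$$\pi=\prod_{k=s}^{t-1}x_{z_k*z_{k+1}} .$$
The defects of the factors of $\pi$ use the $X$-part and the $Y$-part of each of $\delta(z_s),\dots,\delta(z_t)$ exactly once, except for $\delta(z_s)\cap Y$ and $\delta(z_t)\cap X$, which are empty. Since $\delta(c)=\emptyset$, Lemma 4(c) gives
$$x_{z_s}\cdots x_{z_t}\equiv x_c\pi .$$
This proves the statement about $\mu$.

For $\mu'$, we may assume that none of its factors is an atom. Then $z'_k=z_k$ for $s<k<t$. Take an atom $b\ne c$. Straightening $b$ with one factor of $\pi$ turns $x_b\pi$ into a monomial on $L_c$ with the same degree and width as $x_{z'_s}\cdots x_{z'_t}$. By Lemma 4(c), $x_{z'_s}\cdots x_{z'_t}\equiv x_b\pi$. ∎

## 4. Proof of Theorem A

Let $W$ be closed and distributive. By (F4) and closedness,
$$P_W=I_L+(x_z:z\notin W).$$
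This ideal is prime and contains $x_z$ exactly when $z\notin W$. Its height is $n-1-\operatorname{rank}W$, which is at least $n-r$ by Lemma 2(c). For two such sets, $P_{W'}\subseteq P_W$ if and only if $W\subseteq W'$. Together with Lemma 5, this gives the assertions on the heights and distinctness of the listed primes.

Let $P\supseteq I_L$ be a prime not containing $P_L$. Then $W=\{z:x_z\notin P\}$ is nonempty and closed. By Lemma 5, $x_px_q\in P$. So $W$ is distributive by Lemma 2(c), and $P\supseteq P_W$.

Since $P_L$ contains no variable, it follows that the minimal primes are $P_L$ and those $P_W$, with $W$ maximal closed distributive, that do not contain $P_L$. It remains to prove, for maximal $W$, that
$$P_L\not\subseteq P_W\iff W\in\mathcal D(L)\cup\mathcal N(L).$$

If $W$ contains an atom $a$, then $x_a-x_b\in P_L\setminus P_W$ for any other atom $b$. If $W\in\mathcal N(L)$, then $P_W$ and $P_L$ are distinct primes of the same height.

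Conversely, suppose that $P_L\not\subseteq P_W$ and that $W$ contains no atom. Choose monomials $\mu,\mu'$ of the same degree with $\mu-\mu'\notin P_W$ and, say, $\mu\notin P_W$. After multiplying both by $\prod_{z\in W}x_z$, we may assume that every element of $W$ is a factor of $\mu$.

Straightening $\mu$ and $\mu'$ gives distinct standard monomials. If $\mu$ were on no wall, Lemma 6 would make both congruent to multiples of atom variables, and then $\mu\in P_W$. So $\mu$ is on a wall, and this wall contains $W$. By Lemma 3(c) and maximality, $W$ equals the wall and belongs to $\mathcal N(L)$. ∎

## 5. Without bridges, $I_L$ is radical

For $u\le p$ and $w\ge q$, write $\delta(u,w)$ for the disjoint union $\delta(u)\cup\delta(w)$.

**Lemma 7.** *Let $u\le p$ and $w\ge q$, let $c$ be an atom, and put $Z=\delta(u,w)\setminus E_c$. Then ${\downarrow}u\cup F_c\cup{\uparrow}w$ lies in a closed distributive set, or $Z\subseteq\delta(y)\cup\delta(z)$ for some $y,z$ in the fibres of distinct atoms. This holds whether or not there are bridges.*

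*Proof.* Since $\rho(L_c)$ is a chain and $Z\cap E_c=\emptyset$, the functions
$$\chi(z\le p)-\chi(e\in\delta(z))\quad(e\in Z\cap X),\qquad \chi(z\ge q)-\chi(e\in\delta(z))\quad(e\in Z\cap Y)$$
are nonnegative valuations on $L_c$. Their common zero set $D$ contains ${\downarrow}u\cup F_c\cup{\uparrow}w$. It is closed in $L_c$, and hence distributive.

Suppose that $D$ is not closed in $L$. Then there are $y\notin L_c$ and $z$ with $y\wedge z,\,y\vee z\in D$. The atom $\rho(y)$ differs from $\rho(y\wedge z)$ and $\rho(y\vee z)$, so $\rho(z)$ is another atom. Thus $y\wedge z$ is lower and $y\vee z$ is upper. The definition of $D$ now gives
$$Z\subseteq\delta(y\wedge z)\cup\delta(y\vee z)=\delta(y)\cup\delta(z).\qquad ∎$$

**Lemma 8.** *Suppose there are no bridges. Let $u\le p$ and $w\ge q$, and let $B$ be a set of three atoms with $\delta(u,w)\subseteq\bigcup_{b\in B}E_b$. Then the three monomials $x_ux_bx_w$, $b\in B$, are congruent.*

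*Proof.* For $b\in B$, the element $y_b=(u\vee m_b)*(w\wedge M_b)$ of $F_b$ has defect $\delta(u,w)\cap E_b$. These three defects partition $\delta(u,w)$. So for each $c\in B$, the monomial $\prod_{b\in B}x_{y_b}$ has the degree of $x_ux_cx_w$. Straightening its two factors outside $F_c$ gives a monomial on $L_c$ of width one. By Lemma 4(c), $\prod_{b\in B}x_{y_b}\equiv x_ux_cx_w$ for every $c\in B$. ∎

For the rest of this section assume that there are no bridges. Call a monomial *thick* if it is on no closed distributive set. Equivalently, it lies in $P_D$ for every closed distributive $D$, so thickness is invariant under $\equiv$.

**Claim.** *Thick monomials $\mu,\mu'$ of the same degree are congruent.*

*Proof.* Replace each by a congruent monomial of least width. By straightening we may take both to be standard. Suppose that $\mu\neq\mu'$, that the width of $\mu$ is at least that of $\mu'$, and that $\mu$ is on $L_c$.

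The interval spanned by the factors of $\mu$ is closed and not distributive, so it contains $p$ and $q$. Hence $\mu$ has a last lower factor $u$ and a first upper factor $w$. Since $\mu$ is thick, Lemma 7 gives a set $B\ni c$ of three atoms with $\delta(u,w)\subseteq\bigcup_{b\in B}E_b$.

*Suppose the widths differ.* Take $b\in B\setminus\{c\}$. Lemmas 6(b) and 8 give $\mu\equiv x_c\nu\equiv x_b\nu$. As $\mu$ has width at least two, $\nu$ has a factor in $F_c$. Straightening this factor with $b$ lowers the width, a contradiction.

*Suppose the widths are equal.* Then $\mu=x_c^l\nu$ and $\mu'=x_{c'}^l\nu$ by Lemma 6(a). So $\mu'$ has the same $u$ and $w$, and has a corresponding set $B'\ni c'$. If $\delta(u,w)\neq\emptyset$, then $B$ and $B'$ meet, because the $E_b$ are disjoint. If $\delta(u,w)=\emptyset$, we may choose $B=B'$. In either case Lemma 8 gives $x_ux_w(x_c-x_{c'})\equiv0$, and this polynomial divides $\mu-\mu'$. ∎

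Now let $f\in\sqrt{I_L}$. Modulo $I_L$, write $f$ as a linear combination of as few standard monomials as possible. For every closed distributive $D$ we have $f\in P_D$. In $S/P_D$ the standard monomials on $D$ are linearly independent by (F4), and the others vanish. So all monomials of $f$ are thick.

By the Claim and minimality, they have distinct degrees. Since $\phi(f)=0$, there are no such monomials. Thus $f\in I_L$, and $I_L$ is radical.

## 6. The effect of a bridge

**Lemma 9.** *If there is a bridge, then $I_L$ is not radical, and some $D\in\mathcal D(L)$ has rank at most $r-2$.*

*Proof.* Let $i\lessdot j$ be a bridge in $E_c$. Put $m=m_c$, $M=M_c$, $u=m\wedge p$ and $w=M\vee q$.

For every atom $a\ne c$ we have $M\wedge a=p$ and $M\vee a=M\vee c\vee a=w$, and dually $m\vee a=q$ and $m\wedge a=u$. Also $m\vee p=\rho(m)=c$. Thus
$$x_Mx_a\equiv x_px_w,\qquad x_mx_a\equiv x_ux_q,\qquad x_mx_p\equiv x_ux_c.\tag{1}$$
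Fix distinct atoms $a,b$ other than $c$, and put
$$f=x_ux_wx_M(x_c-x_a).$$

*We have $f^2\in I_L$.* By (1), $x_ux_cx_w\equiv x_mx_px_w\equiv x_mx_Mx_b$ and $x_Mx_a\equiv x_Mx_b$. So $f$ is congruent to a multiple of $x_b$. But $x_bf\equiv0$, since $x_bx_c\equiv x_bx_a$.

*We have $f\notin I_L$.* Put $h(z)=\chi(c\le\rho(z))$, and substitute
$$x_z\longmapsto\varepsilon^{g_{ij}(z)}\tau^{h(z)}\in K[\tau,\varepsilon]/(\varepsilon^2).$$
The valuation identity for $h$ fails only when $y,z$ lie in the fibres of two distinct atoms other than $c$. Their defects then avoid $i$ and $j$, so $g_{ij}(y)=g_{ij}(z)=1$, and both terms of $x_yx_z-x_{y\wedge z}x_{y\vee z}$ map to zero. Hence the substitution kills $I_L$. It sends $f$ to $\varepsilon\tau^2(\tau-1)\ne0$.

*Construction of $D$.* Apply Lemma 7 to $u$, $w$ and the atom $b$. Here $Z=\delta(u,w)=E_c$. In the second alternative of that lemma, at most one of $y,z$ lies in $F_c$, so a single defect would contain both $i$ and $j$. This is impossible, because an element above $j$ is above $i$. So $u,b,w$ lie in some $D\in\mathcal D(L)$.

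Since $a\notin D$, the first two relations in (1) give $p,q\notin D$. An element of $[u,w]\cap F_b$ has defect in $E_c\cap E_b=\emptyset$, so it equals $b$. Therefore a maximal chain of $D$ through $u,b,w$ has $b$ as its only middle element. It remains a chain when $p$ and $q$ are added, so $\operatorname{rank}D\le r-2$. ∎

**Proof of Theorem B.** By Section 5 and Lemma 9, $I_L$ is radical if and only if there are no bridges. Apply Lemma 3(b). ∎

**Proof of Corollary C.** Clearly (a) implies (b), and (b) is equivalent to (c) by Theorem A. Under (c) there are no bridges, by Lemma 9. So $I_L$ is radical, its associated primes are its minimal primes, and (a) follows. ∎

**Proof of Proposition D.** The last step of Section 4 shows that every member of $\mathcal N(L)$ is a wall. Conversely, the prime of a wall has height $n-r=\operatorname{ht}I_L$, so it is minimal. By Theorem A the wall belongs to $\mathcal N(L)$.

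The wall determines its bridge: $i$ is the least element of $L\setminus W_{ij}$, and $j$ is the least element of $W_{ij}$ above $i$. The last assertion follows because $I_L$ is radical exactly when there are no bridges. ∎
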